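# Optimal interior regularity of RCD spaces with curvature bounded above

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $\mathrm{RCD}(K,N)$ space which is also $\mathrm{CAT}(\kappa)$. We prove that the Riemannian metric on the interior of $X$ is Lipschitz and of class $W^{2,2}$ in harmonic coordinates, with uniform estimates. In particular, the interior has a locally square integrable Riemann curvature tensor. The result is optimal: in general no coordinates make the metric $W^{2,p}$ with $p>2$ or $C^{1,\beta}$ with $\beta>0$, and in dimension at least three no coordinates make it $C^1$.

## 1. Introduction

Throughout, $(X,d,m)$ is an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\operatorname{supp}m=X$, and $(X,d)$ is $\mathrm{CAT}(\kappa)$. We write $n\le N$ for its geometric dimension and $\mathcal R$ for its regular set. We assume $n\ge2$, since otherwise the regularity question is trivial.

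### Known results

Kapovitch, Kell and Ketterer [KKK, Theorem 1.1] proved that $X$ is a topological $n$-manifold with boundary, with interior $\mathcal R$. They also proved that $\mathcal R$ is a $C^1$ manifold on which $d$ is induced by a Riemannian metric $g\in C^0\cap BV$.

The best improvement known to me is due to Honda and Zhang [HZ, Theorems 1.1 and 1.2], who state it for spaces without boundary:

* in distance charts, $g$ is locally Lipschitz;
* in harmonic charts, $g\in W^{1,q}_{\rm loc}\cap C^{0,\alpha}_{\rm loc}$ for all $q<\infty$ and $\alpha<1$.

These statements control one derivative of $g$, so they define the curvature only as a distribution.

In the non-collapsed case ($N=n$, $m=\mathcal H^n$), the space has a lower Alexandrov curvature bound [KK]. Nikolaev's theorem [BN] then gives $g\in W^{2,q}_{\rm loc}$ for all $q<\infty$. For $N>n$ there need not be any lower curvature bound [KK].

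### New results

A *harmonic chart* is a locally bi-Lipschitz chart whose components are weak solutions of $\Delta_gy=0$, where $\Delta_g$ is the unweighted Laplace–Beltrami operator. We write $B_r(x)$ for balls in $X$ and $D_r(x)$ for Euclidean balls, with $D_r=D_r(0)$.

**Theorem A.**

1. *Harmonic charts cover $\mathcal R$. Their transition maps are in $W^{3,q}_{\rm loc}$ for all $q<\infty$, hence in $C^{2,\alpha}_{\rm loc}$ for all $\alpha<1$. In every harmonic chart,*
$$g_{ij}\in C^{0,1}_{\rm loc}\cap W^{2,2}_{\rm loc}.$$
*In particular the curvature tensor $\mathrm{Rm}$ is in $L^2_{\rm loc}(\mathcal R)$.*

2. *There are $c,C>0$, depending only on $N$, with the following property. If $K\ge-1$, $\kappa\le1$ and $\bar B_1(o)\subset\mathcal R$, then some harmonic chart centred at $o$ has image $D_c$ and satisfies*
$$C^{-1}\delta\le g\le C\delta,\qquad \|\partial g\|_{L^\infty(D_c)}+\|\partial^2g\|_{L^2(D_c)}\le C.$$
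*Moreover, for all $x\in D_c$ and $r>0$,*
$$\int_{D_c\cap D_r(x)}|\mathrm{Rm}|^2\le Cr^{n-2},\qquad \int_{D_c}\frac{|\mathrm{Rm}|(z)}{|x-z|^{n-1}}\,dz\le C .$$

Every point of $\mathcal R$ satisfies the hypotheses of (2) after rescaling. Part (1) also holds if $X$ is only locally $\mathrm{CAT}(\kappa)$, because small closed balls are then convex, $\mathrm{CAT}(\kappa)$ and $\mathrm{RCD}(K,N)$.

Say that the metric is *of class $\mathcal F$ in some chart at $o$* if a neighbourhood of $o$ is locally isometric to an open subset of $\mathbb R^n$ with a continuous Riemannian metric of class $\mathcal F$. No compatibility with a given atlas is required.

**Theorem B.** *Let $n\ge2$, $N>n$ and $K<0<\kappa$.*

1. *There is an $\mathrm{RCD}(K,N)$ and $\mathrm{CAT}(\kappa)$ space homeomorphic to $\mathbb R^n$, with a point $o$, such that in no chart at $o$ is the metric of class $W^{2,p}$ with $p>2$, or of class $C^{1,\beta}$ with $\beta>0$.*
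2. *If $n\ge3$, there is such a space whose metric is of class $C^1$ in no chart at $o$.*

Thus the new statements are the $W^{2,2}$ regularity, the curvature estimates, the Lipschitz bound in harmonic charts, and optimality. I do not know whether some $C^1$ chart always exists when $n=2$. Section 7 shows that Theorem A cannot extend to the boundary.

### Idea of the proof

Write $m=e^{-V}\mathcal H^n$. Up to bounded errors, the hypotheses say that $\sec\le0$ and $-\mathrm{Ric}\le\mathrm{Hess}\,V$. A very negative sectional curvature makes the Ricci curvature very negative in *two* directions. So $|\mathrm{Rm}|^2$ is controlled by $\sigma_2(\mathrm{Hess}\,V)$, whose integral is controlled by the Lipschitz constant of $V$. The Bianchi identity gives a monotonicity formula, which yields the second curvature estimate and then the Lipschitz bound.

### Facts used

From [KKK, Theorems 1.1 and 1.3, Propositions 3.3 and 3.13, §6.2] we use the following.

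* **(F1)** Geodesics do not branch. The set $\mathcal R$ is an open topological $n$-manifold, and geodesics extend locally beyond each of its points.
* **(F2)** For $x\in\mathcal R$, the geodesic tangent cone $T_x$ is Euclidean $n$-space. Each of its unit vectors is the direction of a geodesic.
* **(F3)** On $\mathcal R$, the distance is induced by a continuous Riemannian metric, and $m=e^{-V}\mathcal H^n$ with $V$ continuous.

We use two standard consequences of $\mathrm{RCD}(K,N)$. One is the measure contraction property [St]. The other is that the entropy $\mathrm{Ent}(\rho m)=\int\rho\log\rho\,dm$ is $K$-convex along every Wasserstein geodesic [AGS, AGMR]. Basic facts on $\mathrm{CAT}$ spaces are in [BH].

In Sections 2–5, $X$ is $\mathrm{RCD}(-1,N)$ and $\mathrm{CAT}(1)$, and $\bar B_1(o)\subset\mathcal R$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $N$.

## 2. Distance charts

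The Lipschitz regularity of $g$ in distance charts is due to Honda and Zhang [HZ]. We need a local and uniform version, so we give a direct proof.

Put $B=B_{1/10}(o)$ and $S=\{p:d(o,p)=1/2\}$, and write $d_p=d(p,\cdot)$. The ball $B$ is convex, and $2/5<d_p<3/5$ on $B$ for $p\in S$. Local geodesics of length at most $\pi$ minimize. So by (F1), every geodesic in $B$ extends in both directions until it meets $S$.

For $x\in B$ and $p\in S$, let $\xi_p(x)\in T_x$ be the unit vector opposite to the direction of $[xp]$. By (F2), every unit vector of $T_x$ has this form. The first variation formula reads $(d_p\circ\gamma)'=\langle\xi_p,\dot\gamma\rangle$.

**Lemma 2.1.** *The function $V$ is $C$-Lipschitz on $B$. For $p\in S$ and every unit speed geodesic $\gamma$ in $B$, the function $(d_p\circ\gamma)'$ is $C$-Lipschitz.*

*Proof.* For $p\in S$, $x\in B$ and $0\le s\le1/2$, let $\Psi_s(x)$ be the point of $[xp]$ at distance $s\,d_p(x)$ from $x$. The map $\Psi_s$ is $1$-Lipschitz by the $\mathrm{CAT}(1)$ inequality, and injective by non-branching. The measure contraction property gives
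$$m(\Psi_sE)\ge(1-Cs)\,m(E)\qquad\text{for compact }E\subset B.\tag{2.1}$$

Take $E=\bar B_r(x)$ and let $r\to0$. This gives $e^{-V(\Psi_sx)}\ge(1-Cs)e^{-V(x)}$. Given distinct $x,y\in B$, extend $[xy]$ beyond $y$ to a point $p\in S$. Then $y=\Psi_sx$ with $s\le\frac52d(x,y)$. Subdividing geodesics, we conclude that $V$ is $C$-Lipschitz.

Now fix $p$. We claim that, whenever $x,\Psi_sx\in B$,
$$\lambda:=\liminf_{y\to x}\frac{d(\Psi_sx,\Psi_sy)}{d(x,y)}\ge1-Cs.\tag{2.2}$$
Let $u(t)$ be the volume of the union of two unit balls in $\mathbb R^n$ whose centres are at distance $t$. Then $u'\ge c(n)>0$ on $[0,1]$. Take $y_i\to x$ realizing $\lambda$, put $r_i=d(x,y_i)$, and apply (2.1) to $\bar B_{r_i}(x)\cup\bar B_{r_i}(y_i)$. The image of this set lies in $\bar B_{r_i}(\Psi_sx)\cup\bar B_{r_i}(\Psi_sy_i)$. By (F3), in the limit
$$e^{-V(\Psi_sx)}u(\lambda)\ge(1-Cs)e^{-V(x)}u(1).$$
Hence $u(1)-u(\lambda)\le Cs$, which proves (2.2).

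Let $\gamma:[0,l]\to B$ join $x$ to $y$. By extension of geodesics, for small $s$ the segment $[\Psi_sx,\Psi_sy]$ lies in the $\Psi_s$-image of a compact ball contained in $B$. Its preimage is a continuous curve from $x$ to $y$. By (2.2), the pointwise Lipschitz constant of $\Psi_s^{-1}$ along the segment is everywhere at most $(1-Cs)^{-1}$. Therefore
$$d(\Psi_sx,\Psi_sy)\ge(1-Cs)\,l.$$

Put $f=\frac12d_p^2\circ\gamma$ and $z=\gamma(l/2)$. The first variation formula gives
$$d(\Psi_sx,\Psi_sy)\le d(\Psi_sx,z)+d(z,\Psi_sy)=l-s\big(f'(l)-f'(0)\big)+o(s).$$
So $f'(l)-f'(0)\le Cl$, and the same holds on subintervals. Also $f$ is convex, since $d_p<\pi/2$. Thus $f'$ is $C$-Lipschitz, and so is $(\sqrt{2f})'$. ∎

**Lemma 2.2.** *There are $r_1=r_1(N)>0$ and a bi-Lipschitz chart centred at $o$, with image $\Omega=D_{r_1}$, in which the following hold.*

* *(a) We have $g(0)=\delta$, $\frac12\delta\le g\le2\delta$ and $\operatorname{Lip}g+\operatorname{Lip}V\le C$. Moreover $m=e^{-V}\sqrt{\det g}\,dx$ and $d(x,y)=(1+O(|x-y|))\,|x-y|_{g(x)}$.*
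* *(b) For $p\in S$ we have $\|d_p\|_{C^{1,1}(\Omega)}\le C$. The integral curves of $Z_p=\nabla^gd_p$ are unit speed geodesics.*
* *(c) For each $x\in\Omega$, the set $\{Z_p(x):p\in S\}$ is the unit sphere of $g(x)$.*

*Proof.* By Lemma 2.1, for $x,y\in B$,
$$d_p(y)=d_p(x)+\langle\xi_p(x),\log_xy\rangle+O(d(x,y)^2).\tag{2.3}$$
Fix $p,q\in S$, and put $u=d_p+d_q$ and $\xi=\xi_p+\xi_q$. Let $x,y\in B_{1/40}(o)$ and $l=d(x,y)$. Choose $z\in B$ at distance $l$ from $x$ in the direction of $\xi(x)$, or in any direction if $\xi(x)=0$. Angle comparison gives $|\log_yz-\log_yx|\le(1+Cl^2)l$. By (2.3),
$$l|\xi(x)|=u(z)-u(x)+O(l^2)=\langle\xi(y),\log_yz-\log_yx\rangle+O(l^2)\le l|\xi(y)|+Cl^2 .$$
So $|\xi|$ is $C$-Lipschitz on $B_{1/40}(o)$. Hence so is $\langle\xi_p,\xi_q\rangle=\frac12|\xi|^2-1$.

Choose $p_1,\dots,p_n\in S$ such that the vectors $\xi_{p_i}(o)$ are orthonormal. Set
$$\varphi=(d_{p_i}-\tfrac12)_i,\qquad g^{ij}=\langle\xi_{p_i},\xi_{p_j}\rangle,\qquad L_xv=(\langle\xi_{p_i}(x),v\rangle)_i .$$
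On a ball $\bar B_\rho(o)$ with $\rho=\rho(N)$ small, the matrix $(g^{ij})$ is close to the identity. If $(g_{ij})$ is its inverse, then $L_x$ is an isometry from $T_x$ onto $(\mathbb R^n,g_{ij}(x))$. By (2.3),
$$\varphi(y)-\varphi(x)=L_x\log_xy+O(d(x,y)^2).\tag{2.4}$$
After decreasing $\rho$, the map $\varphi$ is therefore $2$-bi-Lipschitz on $\bar B_\rho(o)$. By invariance of domain, its image contains $D_{\rho/2}$. Take $r_1=\rho/2$. Formula (2.4) gives the expansion of $d$ in (a), so $(g_{ij})$ is the Riemannian metric in this chart. The rest of (a) follows.

By (2.3) and (2.4), $d_p$ is differentiable in the chart, with gradient $Z_p(x)=L_x\xi_p(x)$. Its components $\langle\xi_{p_i},\xi_p\rangle$ are $C$-Lipschitz. By (2.4), unit speed geodesics issuing from $p$ have velocity $Z_p$. By uniqueness for Lipschitz ODEs, they are the integral curves of $Z_p$. This proves (b) and (c). ∎

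## 3. Distributional curvature inequalities

For a symmetric $2$-tensor $h$ on a Euclidean domain, define
$$(\mathcal Th)_{ijkl}=\tfrac12\big(\partial_i\partial_kh_{jl}+\partial_j\partial_lh_{ik}-\partial_i\partial_lh_{jk}-\partial_j\partial_kh_{il}\big).$$
The tensor $T=\mathcal Th$ has the algebraic symmetries of a curvature tensor. It satisfies the Euclidean Bianchi identity
$$\partial_aT_{ijkl}+\partial_iT_{jakl}+\partial_jT_{aikl}=0.\tag{3.1}$$
Our sign convention is $\mathrm{Rm}(v,w,v,w)=\sec(v,w)\,|v\wedge w|_g^2$. For smooth $g$ with $\frac12\delta\le g\le2\delta$, the coordinate formula for the curvature reads
$$\mathrm{Rm}(g)=-\mathcal Tg+Q(g,\partial g),\qquad|Q|\le C|\partial g|^2,\tag{3.2}$$
where $Q$ is quadratic in $\partial g$.

We work in the chart of Lemma 2.2. All distributions below have the form $b_0+\sum\partial_ib_i$ with $b_0,\dots,b_n\in L^\infty$. Such distributions act on compactly supported Lipschitz functions. They can be multiplied by Lipschitz functions, and the Leibniz rule holds. Multiplication by a nonnegative Lipschitz function preserves nonnegativity, as one sees by mollifying test functions. The symbol $O(1)$ denotes a function with $L^\infty$ norm at most $C$.

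**Proposition 3.1.** *There are a constant $C_1$ and a $C$-Lipschitz function $F$ on $\Omega$ such that*
$$T_{ijkl}:=(\mathcal Tg)_{ijkl}+C_1(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$$
*satisfies, in the sense of distributions and for all constant vectors $v,w$,*
$$T(v,w,v,w)\ge0,\qquad\sum_jT(v,e_j,v,e_j)\le\partial_v^2F.\tag{3.3}$$

For related comparisons of synthetic and distributional curvature bounds, see [KOV, EKOV]. We do not use them.

*Proof.* In Steps 1–4 fix $p\in S$. Put $Z=Z_p$ and $H=\mathrm{Hess}_g\,d_p=\frac12\mathcal L_Zg$. Then $H=O(1)$.

**Step 1: the Riccati equation.** We claim that
$$Z^i\partial_iH_{jl}=Z^iZ^k(\mathcal Tg)_{ijkl}+O(1).\tag{3.4}$$
For a smooth metric, and a smooth function with gradient $Z$ and Hessian $H$, the Ricci identity gives
$$\nabla_ZH=\tfrac12\mathrm{Hess}|Z|^2-H^2-\mathrm{Rm}(Z,\cdot,Z,\cdot).$$
Apply this to the mollifications of $g$ and $d_p$, which are bounded in $C^1$ and $C^2$ respectively. By (3.2), uniformly in $\varepsilon$,
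$$Z_\varepsilon^i\partial_i(H_\varepsilon)_{jl}=\tfrac12\partial_j\partial_l|Z_\varepsilon|^2_{g_\varepsilon}+Z_\varepsilon^iZ_\varepsilon^k(\mathcal Tg_\varepsilon)_{ijkl}+O(1).$$
Locally, $Z_\varepsilon\to Z$ uniformly and in $W^{1,2}$, while $H_\varepsilon\to H$ and $\partial g_\varepsilon\to\partial g$ in $L^2$. Also $|Z_\varepsilon|^2_{g_\varepsilon}\to1$ uniformly. Writing each product as $a\,\partial b=\partial(ab)-b\,\partial a$, we may pass to the limit. This gives (3.4).

**Step 2: the flow.** Let $\Phi_t$ be the local flow of $Z$. It is $e^{C|t|}$-bi-Lipschitz. Approximating by continuous functions, we see that $b\circ\Phi_t\to b$ in $L^2_{\rm loc}$ as $t\to0$, for every bounded measurable $b$. Almost everywhere,
$$D\Phi_t=I+\int_0^t(DZ\circ\Phi_s)\,D\Phi_s\,ds .$$
So the quotients $(D\Phi_t-I)/t$ are bounded and converge to $DZ$ in $L^2_{\rm loc}$. If $a$ is Lipschitz, then $(a\circ\Phi_t-a)/t\to Z^i\partial_ia$ boundedly and almost everywhere. Consequently, for every Lipschitz tensor field or tensor density $P$,
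$$\frac{\Phi_t^*P-P}{t}\ \text{ is bounded and converges to }\mathcal L_ZP\text{ in }L^2_{\rm loc}.\tag{3.5}$$
Here $\mathcal L_ZP$ is given by the usual coordinate formula.

**Step 3: the upper curvature bound.** Let $t>0$ be small and $d(x,y)\le t$. The point $x$ is the midpoint of $[\Phi_{-t}x,\Phi_tx]$, and likewise for $y$. Let $z$ be the midpoint of $[\Phi_{-t}x,\Phi_ty]$. Applying the $\mathrm{CAT}(1)$ inequality to two triangles gives
$$d(x,y)\le d(x,z)+d(z,y)\le\tfrac12(1+Ct^2)\big(d(\Phi_tx,\Phi_ty)+d(\Phi_{-t}x,\Phi_{-t}y)\big).$$
Let $y\to x$ along lines, at a point where both $\Phi_{\pm t}$ are differentiable, and square. We obtain
$$\Phi_t^*g+\Phi_{-t}^*g-2g\ge-Ct^2\delta\quad\text{a.e.}$$

Take $0\le\psi\in C_c^\infty(\Omega)$ and a constant vector $w$. Let $P$ be the tensor density $\psi\,w\otimes w\,dx$. By change of variables,
$$\int\langle\Phi_t^*g+\Phi_{-t}^*g-2g,\,P\rangle=-\int\langle\Phi_t^*g-g,\ \Phi_t^*P-P\rangle .$$
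Divide by $t^2$ and use (3.5). This gives $-\int\langle2H,\mathcal L_ZP\rangle\ge-C|w|^2\int\psi$. Since
$$\mathcal L_ZP=\big(\partial_i(\psi Z^i)\,w\otimes w-\psi\,\partial_wZ\otimes w-\psi\,w\otimes\partial_wZ\big)\,dx,$$
we get $Z^i\partial_i(H(w,w))\ge-C|w|^2$. By (3.4),
$$Z^iZ^k(\mathcal Tg)_{ijkl}w^jw^l\ge-C|w|^2.\tag{3.6}$$

**Step 4: the lower Ricci bound.** Let $\mu=\psi\,dx$ be a probability measure, with $\psi$ as above, and put $\mu_t=(\Phi_t)_\#\mu$. The flow shows that $W_2(\mu_s,\mu_t)\le|s-t|$. Integrating the $1$-Lipschitz function $d_p$ gives the reverse inequality. So $\mu_t$ is a unit speed Wasserstein geodesic for small $|t|$.

Write $\Phi_t^*m=J_tm$. Then
$$\mathrm{Ent}(\mu_t)=\mathrm{Ent}(\mu)-\int\log J_t\,d\mu,\qquad(J_{-t}\circ\Phi_t)\,J_t=1.$$
The $(-1)$-convexity of the entropy therefore gives
$$-t^2\le\mathrm{Ent}(\mu_t)+\mathrm{Ent}(\mu_{-t})-2\,\mathrm{Ent}(\mu)=\int\log J_t\;d(\Phi_t^*\mu-\mu).$$
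By (3.5), $t^{-1}\log J_t$ converges in $L^2_{\rm loc}$ to $b:=g^{jl}H_{jl}-Z^k\partial_kV$. Dividing by $t^2$ and applying (3.5) to $\mu$ as well, we get $\int b\,\partial_i(\psi Z^i)\,dx\ge-1$. That is, $Z^i\partial_ib\le1$. By the Leibniz rule and (3.4),
$$Z^iZ^k\big(\partial_i\partial_kV-g^{jl}(\mathcal Tg)_{ijkl}\big)\ge-C.\tag{3.7}$$

**Step 5: constant vectors.** Every positive definite matrix $M$ can be written as $\sum_au_a\otimes u_a$, where the $u_a\otimes u_a$ form a basis of the symmetric matrices. Indeed, start with any basis of this form. Its sum is positive definite, and a linear change of variables takes that sum to $M$.

Suppose that a symmetric matrix of distributions $Y_{ik}$ satisfies $Z_p^iZ_p^kY_{ik}\ge0$ for all $p\in S$. Fix $M$ as above and $x_0\in\Omega$. By Lemma 2.2(c), choose $p_a$ with $Z_{p_a}(x_0)$ parallel to $u_a$. By Cramer's rule, near $x_0$ we have
$$M=\sum_ac_a\,Z_{p_a}\otimes Z_{p_a}$$
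with positive Lipschitz functions $c_a$. Hence $M^{ik}Y_{ik}\ge0$ near $x_0$, and so on all of $\Omega$. Letting $M\to v\otimes v$ gives $Y(v,v)\ge0$.

Since $g(Z_p,Z_p)=1$, this applies to (3.6) and (3.7) after adding a multiple of $g_{ik}$. We get
$$\mathcal Tg(v,w,v,w)\ge-C_1|v|^2|w|^2,\qquad g^{jl}\,\mathcal Tg(v,e_j,v,e_l)\le\partial_v^2V+C|v|^2.$$
Replacing $w$ by its component orthogonal to $v$ gives the first inequality in (3.3).

The Lipschitz matrix field $g^{jl}-\frac14\delta^{jl}$ is positive definite. So it is locally of the form $\sum c_a\,u_a\otimes u_a$, with constant $u_a$ and positive Lipschitz $c_a$. Therefore
$$\tfrac14\sum_jT(v,e_j,v,e_j)\le g^{jl}T(v,e_j,v,e_l)\le\partial_v^2V+C|v|^2.$$
Take $F=4V+C_2|x|^2$ with $C_2$ large. ∎

## 4. A linear estimate

Conditions (3.1) and (3.3) are linear with constant coefficients, so mollification preserves them. It therefore suffices to study smooth tensors.

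**Proposition 4.1.** *Let $T$ be a smooth field of algebraic curvature tensors on $\bar D_r\subset\mathbb R^n$. Let $F$ be smooth with $|\nabla F|\le\Lambda$, where $\Lambda>0$. If (3.1) and (3.3) hold, then*
$$\int_{D_r}|T|^2\le C(n)\,\Lambda^2r^{n-2},\qquad\int_{D_r}\frac{|T|}{|x|^{n-1}}\le C(n)\,\Lambda .$$

*Proof.* Put
$$A_{ik}=\sum_jT_{ijkj},\qquad s=\operatorname{tr}A,\qquad G=\tfrac s2\,\delta-A .$$
In any orthonormal basis, $\frac s2=\sum_{i<j}T_{ijij}$ and $G_{11}=\sum_{1<i<j}T_{ijij}$. All terms in these sums are nonnegative. Hence
$$0\le A\le\tfrac s2\,\delta,\qquad A\le D^2F.$$
All sectional curvatures of $T$ lie in $[0,s/2]$, so $|T|\le C(n)s$ by polarization. It suffices to estimate $s$.

*The $L^2$ estimate.* Let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues. From $0\le A\le\frac s2\delta$ we get $|A|^2\le s^2/2$. By monotonicity of eigenvalues,
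$$\tfrac14s^2\le\tfrac12(s^2-|A|^2)=\sigma_2(A)\le\sigma_2(D^2F).$$
The function $F$ is convex. So for $\tau=r/\Lambda$ the map $x\mapsto x+\tau\nabla F(x)$ is injective, and it sends $D_r$ into $D_{2r}$. Thus
$$\tau^2\int_{D_r}\sigma_2(D^2F)\le\int_{D_r}\det(I+\tau D^2F)\le|D_{2r}|.$$
This proves the first estimate.

*The potential estimate.* Let $\nu=x/|x|$, $a=A(\nu,\nu)$ and $b=G(\nu,\nu)$. Then $a,b\ge0$ and $a+b=s/2$. In polar coordinates,
$$\int_{D_r}\frac a{|x|^{n-1}}\le\int_{S^{n-1}}\int_0^r\frac{d^2}{dt^2}F(t\nu)\,dt\,d\nu\le2\Lambda\,|S^{n-1}|.\tag{4.1}$$

To estimate $b$, we use the classical monotonicity computation for a divergence-free stress tensor. Contracting (3.1) twice gives $\partial_iG_{ik}=0$. Also $\operatorname{tr}G=(n-2)s/2$. Put $M(t)=\int_{D_t}s/2$. The divergence theorem for the field $G_{ik}x^k$ gives
$$t\int_{\partial D_t}b=(n-2)M(t).$$
Since $M'(t)=\int_{\partial D_t}(a+b)$, it follows that $(t^{2-n}M)'=t^{2-n}\int_{\partial D_t}a$. As $T$ is smooth, $t^{2-n}M(t)\to0$ when $t\to0$. Hence
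$$t^{2-n}M(t)=\int_{D_t}a\,|x|^{2-n}.$$
By Fubini's theorem,
$$\int_{D_r}\frac b{|x|^{n-1}}=(n-2)\int_0^r\frac{M(t)}{t^n}\,dt=(n-2)\int_{D_r}a\,|x|^{2-n}\int_{|x|}^r\frac{dt}{t^2}\,dx\le(n-2)\int_{D_r}\frac a{|x|^{n-1}} .$$
Together with (4.1), this proves the second estimate. ∎

## 5. Proof of Theorem A

Let $g_\varepsilon$, $T_\varepsilon$ and $F_\varepsilon$ be mollifications in the chart of Lemma 2.2. By (3.2), $|\mathrm{Rm}(g_\varepsilon)|\le|T_\varepsilon|+C$. Apply Proposition 4.1 to $T_\varepsilon$ and $F_\varepsilon$ on the balls $D_r(x)$ with $|x|<r_1/8$ and $r\le r_1/4$.

Let $\eta=\eta(n)>0$ be a small constant, fixed below. Dilate coordinates and distances by a large factor depending only on $N$. For small $\varepsilon$ we then have $\|g_\varepsilon-\delta\|_{C^1(\bar D_1)}\le\eta$. We also have, for all $x\in D_1$ and $r>0$,
$$\int_{D_1\cap D_r(x)}|\mathrm{Rm}(g_\varepsilon)|^2\le Cr^{n-2},\qquad\int_{D_1}\frac{|\mathrm{Rm}(g_\varepsilon)|(z)}{|x-z|^{n-1}}\,dz\le C.\tag{5.1}$$
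We now follow the usual harmonic coordinate method [DK], with (5.1) in place of a pointwise curvature bound.

**Step 1: harmonic coordinates for $g_\varepsilon$.** Put $a^{ij}=\sqrt{\det g_\varepsilon}\,g_\varepsilon^{ij}$. Solve
$$\partial_i(a^{ij}\partial_jy^b)=0\ \text{ in }D_1,\qquad y^b=x^b\ \text{ on }\partial D_1.$$
The function $v=y^b-x^b$ vanishes on $\partial D_1$ and satisfies
$$\Delta v=(\delta^{ij}-a^{ij})\partial_i\partial_jv-(\partial_ia^{ij})\partial_jv-\partial_ia^{ib}.$$
The Calderón–Zygmund estimate with $q=4n$ gives $\|v\|_{W^{2,q}}\le C(n)\eta\,(1+\|v\|_{W^{2,q}})$. For small $\eta$ we get $\|v\|_{W^{2,q}}\le C(n)\eta$, and then $\|Dy-I\|\le1/10$ by Sobolev embedding.

Subtract a constant so that $y(0)=0$. Then $y$ is a uniformly bi-Lipschitz diffeomorphism onto its image, and $y(D_{1/2})\supset\bar D_{1/3}$. This step uses only the Lipschitz bound on $g$. It works for any finite $q>n$ if $\eta$ may depend on $q$.

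**Step 2: estimates for the metric coefficients.** The functions $u^{bc}=g_\varepsilon(\nabla y^b,\nabla y^c)$ are bounded in $W^{1,4n}(D_1)$. Bochner's formula gives
$$\tfrac12\Delta_{g_\varepsilon}u^{bc}=\langle\mathrm{Hess}\,y^b,\mathrm{Hess}\,y^c\rangle+\mathrm{Ric}(\nabla y^b,\nabla y^c).\tag{5.2}$$
Fix $\chi\in C_c^\infty(D_1)$ equal to $1$ on $D_{1/2}$, and put $u=\chi u^{bc}$. Then
$$\partial_i(a^{ij}\partial_ju)=f,\qquad|f|\le C|\mathrm{Rm}(g_\varepsilon)|+f_0,\qquad\|f_0\|_{L^{2n}}\le C.$$
By (5.1), $\|f\|_{L^2}\le C$. Hence
$$\|\partial^2u\|_{L^2}=\|\Delta u\|_{L^2}\le C+C(n)\eta\,\|\partial^2u\|_{L^2}.$$
For small $\eta$ this gives $\|\partial^2u\|_{L^2}\le C$.

To bound $\partial u$, fix $x\in D_1$. Let $\Gamma$ be the fundamental solution of the constant coefficient operator $a^{ij}(x)\partial_i\partial_j$. It satisfies $|\partial\Gamma(z)|\le C|z|^{1-n}$ and $|\partial^2\Gamma(z)|\le C|z|^{-n}$. We have
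$$a^{ij}(x)\partial_i\partial_ju=f+\partial_iE^i,\qquad E^i(z)=\big(a^{ij}(x)-a^{ij}(z)\big)\partial_ju(z).$$
Convolve with $\partial\Gamma$, evaluate at $x$, and integrate the last term by parts. Since $|E(z)|\le C|x-z|\,|\partial u(z)|$, no boundary term arises at $z=x$. We obtain
$$|\partial u(x)|\le C\int_{D_1}\frac{|f(z)|+|\partial u(z)|}{|x-z|^{n-1}}\,dz\le C.$$
In the last inequality, the curvature term is bounded by (5.1). The other terms are bounded by Hölder's inequality, since they are bounded in $L^{2n}$.

Thus the $u^{bc}$ are bounded in $C^{0,1}\cap W^{2,2}(D_{1/2})$. The identity
$$2\,\mathrm{Hess}\,y^a(\nabla y^b,\nabla y^c)=\langle\nabla y^b,\nabla u^{ac}\rangle+\langle\nabla y^c,\nabla u^{ab}\rangle-\langle\nabla y^a,\nabla u^{bc}\rangle$$
then shows that $\|y\|_{C^2(D_{1/2})}\le C$. The metric $\tilde g_\varepsilon=y_*g_\varepsilon$ has inverse matrix $u^{bc}\circ y^{-1}$. It is therefore uniformly positive definite and bounded in $C^{0,1}\cap W^{2,2}(D_{1/3})$. Since $y$ is uniformly bi-Lipschitz, $\mathrm{Rm}(\tilde g_\varepsilon)$ satisfies the bounds (5.1) on $D_{1/3}$.

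**Step 3: the limit.** Along a sequence $\varepsilon\to0$, the maps $y$ converge in $C^1(D_{1/2})$ to a $C^{1,1}$ harmonic chart for $g$, again denoted by $y$. The metrics $\tilde g_\varepsilon$ converge to $\tilde g=y_*g$ uniformly, weakly in $W^{2,2}$, and strongly in $W^{1,4}$. By (3.2), $\mathrm{Rm}(\tilde g_\varepsilon)\to\mathrm{Rm}(\tilde g)$ weakly in $L^2$. All the estimates pass to the limit by weak lower semicontinuity. Undoing the dilation proves part (2).

**Step 4: other harmonic charts.** In the chart $y$ the metric is Lipschitz. So every weakly harmonic function $w$ lies in $W^{2,2}_{\rm loc}$ [GT, Theorem 8.8]. Since the coordinates are harmonic, it satisfies $\tilde g^{bc}\partial_b\partial_cw=0$. The coefficients are Lipschitz, so $w\in W^{3,q}_{\rm loc}$ for all $q<\infty$ [GT, Theorem 9.19].

Hence the transition from $y$ to any other harmonic chart is in $W^{3,q}_{\rm loc}$. It is locally bi-Lipschitz, so its inverse is in $W^{3,q}_{\rm loc}$ too. Such coordinate changes preserve the class $C^{0,1}_{\rm loc}\cap W^{2,2}_{\rm loc}$ of metrics. By smooth approximation, the curvature transforms as a tensor under them. This proves part (1). ∎

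## 6. Proof of Theorem B

Let $\ell=2$ for part (1) and $\ell=3$ for part (2). We construct a metric and a weight on $\mathbb R^\ell$, and take the product with Euclidean $\mathbb R^{n-\ell}$. The point $o$ is the origin. Constants in this section do not depend on the indices $k$ and $J$.

### 6.1. Construction

Write $x=(x',z)\in\mathbb R^{\ell-1}\times\mathbb R$. For $k\ge1$ put
$$z_k=2^{-k},\quad\rho_k=z_k/8,\quad c_k=(0,z_k),\quad U_k=D_{\rho_k}(c_k),\quad U_k'=D_{\rho_k/2}(c_k).$$
The balls $U_k$ are disjoint. Choose $\chi_k\in C_c^\infty(U_k;[0,1])$ equal to $1$ on $U_k'$. Let $P_k(x',z)=(x',\rho_kz)$. For numbers $0<\varepsilon_k\le\rho_k^{k+1}$, define
$$\phi_k=\sqrt{\varepsilon_k^2+|P_k(x-c_k)|^2},\qquad h_k=-\varepsilon_k\,\chi_k\,d\phi_k\otimes d\phi_k,$$
$$g=\delta+\sum_kh_k,\qquad F=\sup_k\,(\phi_k+2z_kz-z_k^2),\qquad m=e^{-6F}\operatorname{vol}_g .$$

On $U_k\setminus U_k'$, the derivatives of $\phi_k$ stay bounded as $\varepsilon_k\to0$. We take $\varepsilon_k$ so small that $\|h_k\|_{C^2(U_k\setminus U_k')}\le1$. One more smallness condition is imposed in §6.3.

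We have $|\nabla\phi_k|\le1$ and $0\le D^2\phi_k\le\varepsilon_k^{-1}\delta$. Hence $\frac12\delta\le g\le\delta$, and $g$ is Lipschitz. On $U_k'$, a direct computation gives
$$\mathcal Th_k(v,w,v,w)=\varepsilon_k\big(\partial_v^2\phi_k\,\partial_w^2\phi_k-(\partial_v\partial_w\phi_k)^2\big)\in\big[\,0,\ |w|^2\,\partial_v^2\phi_k\,\big].\tag{6.1}$$

The function $F$ is convex and Lipschitz. We claim that on $U_k$ the supremum is attained at the index $k$, so that
$$D^2F=D^2\phi_k\quad\text{on }U_k.\tag{6.2}$$
Let $x\in U_k$, $j\ne k$ and $s=|z-z_j|$. Then $s\ge3\max(\rho_j,\rho_k)$. Also $\phi_k\ge|x'|$ and $\phi_j\le|x'|+\varepsilon_j+\rho_js$. Hence
$$\phi_j-\phi_k+(z-z_k)^2\le\rho_j^2+\rho_js+\rho_k^2\le\tfrac59s^2<(z-z_j)^2.$$
Since $2z_jz-z_j^2=z^2-(z-z_j)^2$, the claim follows.

### 6.2. The curvature conditions

Let $g_J=\delta+\sum_{k\le J}h_k$. These are smooth complete metrics with $|\partial g_J|\le C$. By (3.2) and (6.1), they have $\sec\le C$. For the same reason, $\mathrm{Ric}\ge-2\ell\,D^2\phi_k-C\delta$ on $U_k'$ for $k\le J$. Elsewhere $|\mathrm{Ric}|\le C$.

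Let $V_J$ be a mollification of $6F$. It is convex and uniformly Lipschitz. Choose the mollification scale so small that $|V_J-6F|\le1/J$ everywhere and $|D^2V_J-6D^2F|\le1$ on $U_1'\cup\dots\cup U_J'$. The Christoffel symbols are uniformly bounded, and $2\ell\le6$. So (6.2) gives, on the product $\mathbb R^n$,
$$\mathrm{Ric}_{g_J}+\mathrm{Hess}_{g_J}V_J-\frac{dV_J\otimes dV_J}{N-n}\ge K_0\,g_J$$
with $K_0$ independent of $J$. Thus these weighted manifolds are $\mathrm{RCD}(K_0,N)$ [St].

A unit speed geodesic of $g_J$ satisfies $|\dot\gamma|\ge1$ and $|\ddot\gamma|\le C$ in the Euclidean norm. So every geodesic loop has length at least $2/C$. By Klingenberg's lemma, the injectivity radii have a uniform positive lower bound. Choose $\kappa_0$, independent of $J$, such that $\sec\le\kappa_0$ and $\operatorname{inj}\ge\pi/\sqrt{\kappa_0}$. Then the manifolds are $\mathrm{CAT}(\kappa_0)$ [BH, II.4.12].

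As $J\to\infty$, we have $g_J\to g$ and $V_J\to6F$ uniformly. Both curvature conditions are stable under pointed measured Gromov–Hausdorff convergence. So $(\mathbb R^n,d_g,m)$ is $\mathrm{RCD}(K_0,N)$ and $\mathrm{CAT}(\kappa_0)$. Multiplying the distance by a large constant makes it $\mathrm{RCD}(K,N)$ and $\mathrm{CAT}(\kappa)$. This does not affect regularity, so we continue with $g$.

### 6.3. No $C^1$ or $C^{1,\beta}$ chart

For four points in a metric space, put
$$\mathcal D(a_0,a_1,a_2,a_3)=\sum_{1\le i<j\le3}d(a_i,a_j)^2-3\sum_{i=1}^3d(a_0,a_i)^2 .$$
In Euclidean space, $\mathcal D=-|\sum_i(a_i-a_0)|^2\le0$.

Suppose the metric is $C^1$ in some chart at $o$. For $a_0$ near $o$, a polynomial change of coordinates of degree two makes the metric equal to $\delta$, with vanishing first derivatives, at $a_0$. On the ball of radius $10r$ about $a_0$ the metric is then $\delta+o(r)$, uniformly in $a_0$. For a $C^{1,\beta}$ metric with $\beta\le1$, the error is $O(r^{1+\beta})$. So quadruples near $o$ with $d(a_0,a_i)\le r$ satisfy
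$$\mathcal D\le o(r^3)\ \text{ in the }C^1\text{ case},\qquad\mathcal D\le Cr^{3+\beta}\ \text{ in the }C^{1,\beta}\text{ case}.\tag{6.3}$$

Let $b_0=0$, and let $b_1,b_2,b_3\in\mathbb R^\ell$ be unit vectors with sum zero. If $\ell=3$, choose them in the plane $z=0$. Put $\zeta_i=P_k^{-1}b_i$ and $a_i=c_k+\varepsilon_k\zeta_i$.

In the coordinates $\zeta=(x-c_k)/\varepsilon_k$, on the ball $|\zeta|<\rho_k/(2\varepsilon_k)$ we have
$$\varepsilon_k^{-2}g=\delta-\varepsilon_k\,d\hat\phi\otimes d\hat\phi,\qquad\hat\phi=\sqrt{1+|P_k\zeta|^2}.$$
Fix $k$ and let $\varepsilon_k\to0$. Then
$$\varepsilon_k^{-2}d(a_i,a_j)^2=|\zeta_i-\zeta_j|^2-\varepsilon_kI_{ij}+o(\varepsilon_k),$$
where
$$I_{ij}=\int_0^1\Big(\frac d{dt}\sqrt{1+|(1-t)b_i+tb_j|^2}\Big)^2dt.$$
The upper bound in this expansion is the energy of the straight segment. For the lower bound, the minimizing geodesics converge to the segment in $C^1$, and their Euclidean energy is at least $|\zeta_i-\zeta_j|^2$.

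For distinct $i,j\ge1$,
$$I_{0i}=\int_0^1\frac{t^2\,dt}{1+t^2}=1-\frac\pi4,\qquad I_{ij}=\int_{-1/2}^{1/2}\frac{9t^2\,dt}{\frac54+3t^2}\le\frac35 .$$
The Euclidean terms in $\mathcal D$ cancel, because $\zeta_1+\zeta_2+\zeta_3=0$. Moreover $9(1-\frac\pi4)-\frac95>\frac1{10}$. So we can, and do, choose each $\varepsilon_k$ so small that
$$\mathcal D(a_0,a_1,a_2,a_3)\ge\varepsilon_k^3/10 .$$

These quadruples tend to $o$ as $k\to\infty$.

* If $\ell=3$, then $d(a_0,a_i)\le\varepsilon_k$. This contradicts the $C^1$ case of (6.3), and proves part (2).
* If $\ell=2$, then $d(a_0,a_i)\le\varepsilon_k/\rho_k\le\varepsilon_k^{k/(k+1)}$. For large $k$ this contradicts the $C^{1,\beta}$ case of (6.3), for every $\beta>0$.

### 6.4. No $W^{2,p}$ chart

Let $\ell=2$ and $2<p<\infty$. On $D_{\varepsilon_k}(c_k)$, formula (6.1) gives
$$(\mathcal Tg)_{1212}=\frac{\varepsilon_k^3\rho_k^2}{\phi_k^4}\ge\frac{\rho_k^2}{4\varepsilon_k}.$$
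The integral of the $p$-th power over this disc is at least $4^{-p}\pi\rho_k^{2p}\varepsilon_k^{2-p}$. This tends to infinity, because $\varepsilon_k\le\rho_k^{k+1}$. By (3.2), the Gauss curvature is not in $L^p$ near the origin. So the Ricci tensor of the product is not in $L^p$ on any neighbourhood of $o$.

By Step 1 of Section 5 and a passage to the limit, there are $g$-harmonic coordinates $y^1,\dots,y^n$ near $o$ which are of class $C^1\cap W^{2,2p}$ in the original coordinates. Put $u^{bc}=g(\nabla y^b,\nabla y^c)$.

Suppose that in some other chart at $o$ the metric is $g'\in C^0\cap W^{2,p}$. Both metrics are continuous and induce the same local distance. So the change of charts is locally bi-Lipschitz, and its differential is an isometry almost everywhere. It therefore preserves volume, inner products of gradients, and the weak Laplacian.

We work locally in the new chart. By the Gagliardo–Nirenberg inequality, $g'\in W^{1,2p}$. Each $y=y^b$ is a Lipschitz weak solution of
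$$\partial_i(a^{ij}\partial_jy)=0,\qquad a^{ij}=\sqrt{\det g'}\,g'^{ij}\in C^0\cap W^{1,2p}\cap W^{2,p}.$$
A difference quotient $w$ of $y$ solves $\partial_i(a^{ij}\partial_jw)=\operatorname{div}E$ with $E$ uniformly bounded in $L^{2p}$. The interior $W^{1,q}$ estimate for divergence form equations with continuous coefficients gives $y\in W^{2,2p}$.

Next,
$$\partial_i(a^{ij}\partial_j\partial_ky)=-\partial_i(\partial_ka^{ij}\,\partial_jy),\qquad\partial_ka^{ij}\,\partial_jy\in W^{1,p}.$$
So difference quotients of $\partial_ky$ solve an equation of the same type, with $E$ uniformly bounded in $L^p$. This gives $y\in W^{3,p}$. Hence $u^{bc}\in W^{1,2p}\cap W^{2,p}$, and so $\Delta_gu^{bc}\in L^p$ near $o$.

This conclusion does not depend on the chart. In the original coordinates, $g$ and the $y^b$ are smooth off the null set $\{0\}\times\mathbb R^{n-2}$, so Bochner's formula (5.2) holds there for $g$. Its Hessian term is in $L^p$. Hence $\mathrm{Ric}(\nabla y^b,\nabla y^c)\in L^p$ for all $b,c$, and so $\mathrm{Ric}\in L^p$ near $o$. This contradiction completes the proof of Theorem B. ∎

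## 7. The boundary

Theorem A has no analogue at boundary points. For $\alpha>1$, let $Y$ be the completion of $(0,\infty)\times\mathbb R$ with the Grushin metric $dr^2+r^{-2\alpha}dv^2$. By [PW, DHPW], $Y$ carries a measure making it $\mathrm{RCD}(0,N)$ for some finite $N$, and every interval of its boundary line has Hausdorff dimension $1+\alpha$.

This space is also $\mathrm{CAT}(0)$. Its interior has curvature $-\alpha(\alpha+1)/r^2<0$. The retraction $(r,v)\mapsto(\max(r,\varepsilon),v)$ does not increase length, and it strictly shortens nonconstant arcs in $\{r<\varepsilon\}$. So $\{r\ge\varepsilon\}$ is convex. It is complete and simply connected, hence $\mathrm{CAT}(0)$ by the Cartan–Hadamard theorem. The increasing union of these sets is $\mathrm{CAT}(0)$, and so is its completion $Y$.

Thus a boundary point need not have any neighbourhood that embeds bi-Lipschitzly in $\mathbb R^n$. The same observation disproves the conjecture, stated after Theorem 3.15 of [KKK], that the Hausdorff dimension of $X$ always equals $n$.
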